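\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\indx}[1]{\mathrm{ind}(#1)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title[Injective hulls of simple modules: an elementary proof]
{Injective hulls of simple modules over nilpotent Lie superalgebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Hatipo\u{g}lu and Lomp that lists the finite dimensional nilpotent complex Lie superalgebras whose simple modules have locally Artinian injective hulls. Coinduction from the even part replaces the ideal theory of Lie superalgebras, and the rational function $1/(s_1+\sqrt2\,s_2)$ replaces Stafford's non-holonomic simple modules.
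\end{abstract}
\maketitle

\section{Introduction}

Over a commutative Noetherian ring, simple modules have Artinian injective hulls by the work of Matlis \cite{Matlis}. Jategaonkar's proof of the Jacobson Conjecture for fully bounded Noetherian rings \cite{Jategaonkar} rests on a weaker form of this fact, namely that such a ring $A$ has the property
\begin{center}
$(\diamond)\:\:$ Every finitely generated essential extension of a simple $A$-module is Artinian.
\end{center}
In other words, the injective hulls of its simple modules are \emph{locally Artinian}.

Enveloping algebras often fail to have this property (see \cite{MussonSurvey} for a survey). Musson \cite{Musson} proved that it fails for every finite dimensional complex Lie algebra that is solvable but not nilpotent. The nilpotent case was settled by Hatipo\u{g}lu and Lomp, and our aim is to give a simpler proof of their result.

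\begin{thm}[Hatipo\u{g}lu and Lomp {\cite[Theorem 1.1]{HL}}]\label{main}
Let $\g=\g_0\oplus\g_1$ be a finite dimensional nilpotent complex Lie superalgebra. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $U(\g)$ satisfies $(\diamond)$.
\item[(b)] $U(\g_0)$ satisfies $(\diamond)$.
\item[(c)] The index of $\g_0$ is at least $\dim(\g_0)-2$.
\item[(d)] Up to an abelian direct factor, $\g_0$ is one of the following:
\begin{enumerate}
\item[(i)] a nilpotent Lie algebra having an abelian ideal of codimension $1$;
\item[(ii)] the algebra $\h_5$ with basis $e_1,\dots,e_5$, whose nonzero brackets are
$$[e_1,e_2]=e_3,\quad [e_1,e_3]=e_4,\quad [e_2,e_3]=e_5;$$
\item[(iii)] the algebra $\h_6$ with basis $e_1,\dots,e_6$, whose nonzero brackets are
$$[e_1,e_2]=e_3,\quad [e_1,e_4]=e_5,\quad [e_2,e_4]=e_6.$$
\end{enumerate}
\end{enumerate}
\end{thm}

All abelian Lie algebras, including $0$, are counted under (i). Our proof of (a)$\Leftrightarrow$(b) only needs $\g_0$ to be solvable. With Musson's result it therefore also gives the solvable case (compare \cite{HL}).

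\begin{cor}
Let $\g$ be a finite dimensional complex Lie superalgebra with $\g_0$ solvable. Then $U(\g)$ satisfies $(\diamond)$ exactly when $\g_0$ is nilpotent and occurs in \textup{(d)}.
\end{cor}

The proof in \cite{HL} constructs supercentralizing generators for graded ideals and uses a theorem of Letzter to reduce to primitive factors. It takes the structure of these factors from Bell and Musson \cite{BellMusson} and Herscovich \cite{Herscovich}. The failure of $(\diamond)$ for the Weyl algebras $A_n$ with $n\geq2$ comes from Stafford's construction of non-holonomic simple modules \cite{Stafford}. We know of no other proof of Theorem \ref{main}. The later papers \cite{CHL,Hatipoglu} quote it, and the treatment of $A_2$ in \cite{CHL} again depends on \cite{Stafford}. We use none of these results. Beyond basic facts on modules and nilpotent Lie algebras, we need only Lie's theorem and the PBW theorem, with its consequence that $U(\g)$ is Noetherian.

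There are four steps. Section 2 reduces $(\diamond)$ to factor algebras with center $\CC$. Section 3 proves (a)$\Leftrightarrow$(b) by induction and coinduction, after which superalgebras play no further role. Section 4 gives an elementary counterexample to $(\diamond)$ over $A_n$ for $n\geq 2$ and deduces (b)$\Leftrightarrow$(c). Section 5 obtains (c)$\Leftrightarrow$(d) from the fact that pairwise intersecting projective lines are concurrent or coplanar. The main simplifications are the proofs of Theorems \ref{even} and \ref{weyl}. The other arguments are versions of known ones; they are credited where they occur and are proved in full.

Modules are ungraded left modules. The side is immaterial, because multiplication by $-1$ on $\g_0$ and by $\sqrt{-1}$ on $\g_1$ extends to an anti-automorphism of $U(\g)$.

\section{Noetherian algebras and central elements}

This section contains two general reductions. Recall that $(\diamond)$ passes to factor rings, and that a finitely generated module over a Noetherian ring is Artinian if and only if it has finite length. The first reduction is the usual description of $(\diamond)$ by subdirect products; compare \cite[Theorem 1.1]{Hirano} and \cite[Lemma 2.1]{HL}.

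\begin{lem}\label{residual}
A Noetherian ring $A$ satisfies $(\diamond)$ if and only if for every finitely generated $A$-module $M$ and every $0\neq v\in M$ there is a homomorphism $\psi$ from $M$ to a module of finite length with $\psi(v)\neq0$.
\end{lem}

\begin{proof}
$(\Rightarrow)$ Let $N\subseteq M$ be maximal among the submodules not containing $v$. Every nonzero submodule of $M/N$ contains $v+N$, so this element generates a simple essential submodule. Hence $M/N$ has finite length.

$(\Leftarrow)$ Let $M$ be a finitely generated essential extension of a simple module $E$, and take $0\neq v\in E$. Then $\ker\psi\cap E=0$, so $\psi$ is injective.
\end{proof}

The second reduction is a variant of one due to Carvalho, Lomp and Pusat-Yilmaz \cite[Proposition 1.6]{CLP}; see also \cite[Lemma 2.4]{HL}. Applying it to a minimal counterexample makes it unnecessary to find generators of ideals.

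\begin{lem}\label{center}
Let $A$ be a Noetherian $\CC$-algebra of countable dimension. If $(\diamond)$ fails for $A$, then it fails for some factor algebra of $A$ with center $\CC$.
\end{lem}

\begin{proof}
Choose an ideal $I$ maximal such that $(\diamond)$ fails for $B=A/I$. Let $M$ be a finitely generated non-Artinian essential extension of a simple $B$-module $E$, and let $z\in B$ be central. The division algebra $\mathrm{End}_B(E)$ has countable dimension, so it contains no copy of $\CC(t)$ and equals $\CC$ (this is Dixmier's form of Schur's lemma). After subtracting a scalar from $z$ we may thus assume $zE=0$. We must show that $z=0$.

Suppose $z\neq0$ and put $M_j=\{v\in M\mid z^jv=0\}$. Then $M_1$ is a finitely generated essential extension of $E$ over $B/Bz$, hence Artinian by the choice of $I$. Multiplication by $z^j$ embeds $M_{j+1}/M_j$ in $M_1$, so every $M_j$ is Artinian. As $M$ is Noetherian, $M_j=M_{2j}$ for some $j\geq1$, and then $M_j\cap z^jM=0$. Since $M_j$ contains the essential submodule $E$, we get $z^jM=0$. Thus $M=M_j$ is Artinian, a contradiction.
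\end{proof}

\section{Enveloping algebras of Lie superalgebras and of their even parts}

In this section $\g$ is a finite dimensional complex Lie superalgebra with $\g_0$ solvable. Put $R=U(\g_0)$ and $S=U(\g)$, and let $y_1,\dots,y_m$ be a basis of $\g_1$. By the PBW theorem (see \cite{Behr}), the products $y_{i_1}\cdots y_{i_k}$ with $i_1<\dots<i_k$, including the empty product $1$, form a basis of $S$ both as a left and as a right $R$-module. In particular, finitely generated $S$-modules are finitely generated over $R$.

Recall that for an $R$-module $X$ the \emph{coinduced} module $\Hom_R(S,X)$ is an $S$-module via $(s\varphi)(t)=\varphi(ts)$. If $M$ is an $S$-module, every $R$-linear map $\psi:M\to X$ gives an $S$-linear map
$$\widehat\psi:M\longrightarrow\Hom_R(S,X),\qquad \widehat\psi(v)(t)=\psi(tv).$$
Taking $t=1$ shows that $\ker\widehat\psi\subseteq\ker\psi$.

\begin{lem}\label{length}
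If $X$ is an $R$-module of finite length, then $\Hom_R(S,X)$ has finite length over $R$. Moreover, every $S$-module of finite length has finite length over $R$.
\end{lem}

\begin{proof}
Let $W\subseteq S$ be spanned by all products of at most $m$ elements of $\g_1$. It is finite dimensional and stable under commutators with $\g_0$, and $S=RW$. By Lie's theorem there are a basis $u_1,\dots,u_N$ of $W$ and linear forms $\chi_i$ on $\g_0$ such that
$$xu_i-u_ix\in\chi_i(x)u_i+\sum_{j<i}\CC u_j\qquad(x\in\g_0).$$
Let $H_i$ consist of those $\varphi\in\Hom_R(S,X)$ that vanish on $u_1,\dots,u_i$. Then $H_0=\Hom_R(S,X)$ and $H_N=0$. For $\varphi\in H_{i-1}$ and $x\in\g_0$ we have
$$(x\varphi)(u_i)=\varphi(u_ix)=(x-\chi_i(x))\,\varphi(u_i).$$
This shows that the $H_i$ are $R$-submodules. It also shows that the linear injection $H_{i-1}/H_i\to X$, $\varphi\mapsto\varphi(u_i)$, carries $R$-submodules to $R$-submodules. So each $H_{i-1}/H_i$ has finite length, which proves the first claim.

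A simple $S$-module $E$ is finitely generated over $R$, so it has an $R$-linear map $\psi$ onto a simple $R$-module $X$. The map $\widehat\psi$ is nonzero and therefore embeds $E$ in $\Hom_R(S,X)$. The second claim follows.
\end{proof}

Ascent of $(\diamond)$ along finite normalizing extensions is proved in \cite[Proposition 2.2]{HL}, following Hirano \cite{Hirano}. For $R\subseteq S$, Lemma \ref{length} takes the place of normalizing generators and gives descent as well.

\begin{thm}\label{even}
If $\g_0$ is solvable, then $U(\g)$ satisfies $(\diamond)$ if and only if $U(\g_0)$ does.
\end{thm}

\begin{proof}
In both directions we use the criterion of Lemma \ref{residual}.

$(\Rightarrow)$ Let $v$ be a nonzero element of a finitely generated $R$-module $M$. As $1$ belongs to a right $R$-basis of $S$, the element $1\otimes v$ of the finitely generated $S$-module $S\otimes_RM$ is nonzero. It therefore has nonzero image in some $S$-module $Y$ of finite length. The composite $M\to S\otimes_RM\to Y$ is $R$-linear and does not kill $v$, and $Y$ has finite length over $R$ by Lemma \ref{length}.

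$(\Leftarrow)$ Let $v$ be a nonzero element of a finitely generated $S$-module $M$. There is an $R$-linear map $\psi:M\to X$ with $X$ of finite length and $\psi(v)\neq0$. Then $\widehat\psi(v)\neq0$. By Lemma \ref{length}, $\Hom_R(S,X)$ has finite length over $R$, and hence over $S$.
\end{proof}

\section{Weyl algebras as factors of enveloping algebras}

We write $A_n$ for the complex Weyl algebra, with generators $p_1,\dots,p_n,q_1,\dots,q_n$ and relations $[p_i,q_j]=\delta_{ij}$, $[p_i,p_j]=[q_i,q_j]=0$. In particular $A_0=\CC$. We first decide which $A_n$ satisfy $(\diamond)$, and then which of them occur as factors of a given enveloping algebra. The case $n=1$ is well known (see \cite{CLP}).

\begin{lem}\label{A1}
The algebra $A_1$ satisfies $(\diamond)$.
\end{lem}

\begin{proof}
Let $F_j$ be the span of the monomials in $p_1,q_1$ of degree at most $j$. The associated graded ring is a polynomial ring in two variables, so $A_1$ is a domain and is not a division ring. If $a\neq0$ has degree $d$, the image of $F_j$ in $A_1/A_1a$ has dimension at most $\dim F_j-\dim F_{j-d}\leq d(j+1)$. Let $Q$ be a nonzero subquotient of $A_1/A_1a$, with the induced filtration $(Q_j)$. If $Q_j=Q_{j+1}\neq0$, then $Q_j$ is a nonzero finite dimensional $A_1$-module, which is impossible by taking the trace of $[p_1,q_1]=1$. Hence $\dim Q_j\geq j-c$ for some constant $c$. These dimensions add along a chain of submodules, so $A_1/A_1a$ has length at most $d$.

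Now let $M$ be an essential extension of a simple module $E$ and let $0\neq v\in M$. Choose $b\in A_1$ with $0\neq bv\in E$. Since $A_1$ is not a simple module, $abv=0$ for some $a\neq0$. Then $ab\neq0$, so $A_1v$ has finite length. If $M$ is finitely generated, it is a finite sum of such submodules.
\end{proof}

The next statement is due to Stafford \cite{Stafford}. We prove it with a polynomial ring as the simple module. The closest constructions we know are those of Brown, Carvalho and Matczuk \cite{BCM}, who use the coefficient ring of a skew polynomial ring as a simple module violating $(\diamond)$, and of Bavula \cite{Bavula}, who found uniserial $A_n$-modules of length two with holonomic socle and non-holonomic top. Our generator is suggested by the known fact that a rational sequence is not holonomic unless its denominator splits into integer-linear factors \cite{AP}.

\begin{thm}\label{weyl}
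For $n\geq2$ the algebra $A_n$ does not satisfy $(\diamond)$.
\end{thm}

\begin{proof}
Let $P=\CC[s_1,\dots,s_n]$, let $K$ be its field of fractions, and let $\sigma_i$ be the automorphism of $K$ that replaces $s_i$ by $s_i+1$. The operators
$$p_i=\sigma_i,\qquad q_i=s_i\sigma_i^{-1}$$
satisfy $p_iq_i=s_i+1$ and $q_ip_i=s_i$, and operators with different indices commute. They make $K$ an $A_n$-module with submodule $P$, and every $A_n$-submodule of $K$ is closed under multiplication by $P$.

Let $N\neq0$ be a submodule of $K$. Clearing a denominator shows that $N$ contains nonzero polynomials. One of least degree is killed by all $\sigma_i-1$, since these operators lower degrees, and so it is constant. Hence $N\supseteq P$. Thus $P$ is simple and essential in $K$, and it suffices to find a cyclic submodule of $K$ that is not Artinian.

Put $\ell=s_1+\sqrt2\,s_2$ and $M_k=A_n\cdot(s_2^k/\ell)$, so that $M_0\supseteq M_1\supseteq M_2\supseteq\cdots$. Let $O\subseteq K$ be the ring of fractions whose denominator is not divisible by $\ell$. Each element of $A_n$ acts as a $P$-linear combination of the shifts $\sigma^\alpha=\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}$ with $\alpha\in\ZZ^n$, and
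$$\sigma^\alpha\left(\frac{s_2^k}{\ell}\right)=\frac{(s_2+\alpha_2)^k}{\ell+\alpha_1+\sqrt2\,\alpha_2}.$$
This equals $s_2^k/\ell$ if $\alpha_1=\alpha_2=0$. Otherwise it lies in $O$, because $\sqrt2$ is irrational. Therefore
$$M_k\subseteq P\cdot\frac{s_2^k}{\ell}+O.$$
If $M_k=M_{k+1}$, it follows that $s_2^k(1-as_2)/\ell\in O$ for some $a\in P$. But the prime $\ell$ does not divide $s_2$, and it does not divide $1-as_2$, as we see by evaluating at the origin. So the chain is strictly decreasing and $M_0$ is not Artinian.
\end{proof}

For the rest of this section $\g$ is a finite dimensional nilpotent complex Lie algebra. Each $f\in\g^*$ defines an alternating form $\omega_f(u,v)=f([u,v])$, whose rank is an even number $\rk f$. The \emph{index} of $\g$ is the least dimension of the radical of such a form, that is,
$$\indx{\g}=\dim\g-\max_{f\in\g^*}\rk f.$$
Thus $\indx{\g}\geq\dim\g-2$ means that $\rk f\leq2$ for all $f$. The next three lemmas are the small part of the theory of Kirillov and Dixmier that we need (see \cite{Kirillov} and \cite[Chapters 4 and 6]{Dixmier}).

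\begin{lem}\label{kirillov}
Suppose that $\g$ is not abelian and has center $\CC z$. Then there are an ideal $\kf$, a central element $y$ of $\kf$ and an element $x$ such that $\g=\CC x\oplus\kf$ and $[x,y]=z$. If $f\in\g^*$ and $f(z)\neq0$, then $\rk(f|_\kf)=\rk f-2$.
\end{lem}

\begin{proof}
Let $y$ represent a nonzero central element of $\g/\CC z$. Then $[\g,y]=\CC z$, so $[x,y]=z$ for some $x$. The centralizer $\kf$ of $y$ is a subalgebra complementary to $\CC x$, and it is an ideal because $\g$ is nilpotent. If $f(z)\neq0$, then $\omega_f$ is nondegenerate on $V=\CC x\oplus\CC y$. We obtain the orthogonal decompositions $\g=V\oplus V^\perp$ and $\kf=y^\perp=\CC y\oplus V^\perp$, which give the formula for the rank.
\end{proof}

\begin{lem}\label{onto}
If $f\in\g^*$ has rank $2n$, there is a surjective algebra homomorphism $\pi:U(\g)\to A_n$ that agrees with $f$ on the center of $\g$.
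\end{lem}

\begin{proof}
We use induction on $\dim\g$. If $\g$ is abelian, $f$ itself extends to $U(\g)\to\CC$. If $f(c)=0$ for some central $c\neq0$, we apply the induction hypothesis to $\g/\CC c$. In the remaining case the center is $\CC z$ with $f(z)=1$. Take $x,y,\kf$ from Lemma \ref{kirillov}, and replace $y$ by $y-f(y)z$ so that $f(y)=0$. By induction there is a surjection $\rho:U(\kf)\to A_{n-1}\subseteq A_n$ with $\rho(y)=0$ and $\rho(z)=1$. Let $D$ be the nilpotent derivation $[x,-]$ of $\kf$ and define
$$\pi(x)=p_n,\qquad \pi(u)=\sum_{j\geq0}\frac{q_n^j}{j!}\,\rho(D^ju)\quad(u\in\kf).$$
Since $p_n$ and $q_n$ commute with $A_{n-1}$, the Leibniz rule shows that $\pi$ preserves brackets on $\kf$ and that $[p_n,\pi(u)]=\pi(Du)$. So $\pi$ extends to $U(\g)$, with $\pi(z)=1$ and $\pi(y)=q_n$. Its image contains $p_n$, $q_n$ and all the elements
$$\rho(u)=\sum_{j\geq0}\frac{(-q_n)^j}{j!}\,\pi(D^ju)\quad(u\in\kf),$$
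and is therefore $A_n$.
\end{proof}

\begin{lem}\label{small}
If $\rk f\leq2$ for all $f\in\g^*$, then every factor algebra $B$ of $U(\g)$ with center $\CC$ is either $\CC$ or a homomorphic image of $A_1$.
\end{lem}

\begin{proof}
Let $\lf\subseteq B$ be spanned by $1$ and the image of $\g$. It is a quotient of the Lie algebra $\g\times\CC$, so it is nilpotent and all its linear forms have rank at most $2$. It generates $B$, so its center is $\CC1$. If $\lf$ is abelian, then $B=\CC$. Otherwise Lemma \ref{kirillov} gives $\lf=\CC x\oplus\kf$ and $y\in\kf$ with $[x,y]=1$, and it shows that every $f\in\lf^*$ with $f(1)\neq0$ vanishes on $[\kf,\kf]$. These $f$ span $\lf^*$, so $\kf$ is abelian.

We show that each $u\in\kf$ lies in $\CC[y]$, by induction on the least $j$ with $(\mathrm{ad}\,x)^ju=0$. The case $j=0$ is trivial. For $j>0$ the element $[x,u]$ is a polynomial in $y$, which we write as a derivative $F'(y)=[x,F(y)]$. Then $u-F(y)$ commutes with $x$ and with $\kf$, so it is a scalar. Hence $B$ is generated by $x$ and $y$.
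\end{proof}

\begin{prop}\label{index}
For a finite dimensional nilpotent complex Lie algebra $\g$, property $(\diamond)$ for $U(\g)$ is equivalent to $\indx{\g}\geq\dim\g-2$.
\end{prop}

\begin{proof}
If some $f\in\g^*$ has rank $2n\geq4$, then $A_n$ is a factor of $U(\g)$ by Lemma \ref{onto}, and $(\diamond)$ fails by Theorem \ref{weyl}. Otherwise all factors of $U(\g)$ with center $\CC$ satisfy $(\diamond)$ by Lemmas \ref{small} and \ref{A1}, and so does $U(\g)$ by Lemma \ref{center}.
\end{proof}

\section{Nilpotent Lie algebras of large index}

It remains to list the algebras that satisfy the index condition. Besides \cite[Section 5]{HL}, see the classification by Arnal, Cahen and Ludwig \cite{ACL} of the Lie groups whose coadjoint orbits have dimension at most two. We apply the classical description of linear spaces of decomposable $2$-forms, which we reprove, to all the forms $\omega_f$ at once.

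\begin{prop}\label{list}
A finite dimensional nilpotent complex Lie algebra $\g$ satisfies $\indx{\g}\geq\dim\g-2$ if and only if it has an abelian ideal of codimension at most $1$ or is the direct product of $\h_5$ or $\h_6$ with an abelian Lie algebra.
\end{prop}

\begin{proof}
$(\Leftarrow)$ An alternating form that vanishes on a hyperplane has rank at most $2$. In the other two cases the center has codimension $3$, so the even number $\rk f$ is at most $2$.

$(\Rightarrow)$ We may assume that $\g$ is not abelian. The forms $\omega_f$ make up a linear subspace $\Omega\subseteq\Lambda^2\g^*$ of dimension $\dim[\g,\g]$. Every nonzero element of $\Omega$ has rank $2$, so it can be written as $\alpha\wedge\beta$ and determines a plane $\langle\alpha,\beta\rangle\subseteq\g^*$. Any two of these planes intersect nontrivially, since otherwise the sum of the two forms would have rank $4$.

If some $\alpha\neq0$ lies in all the planes, then every $\omega_f$ vanishes on $\ker\alpha\times\ker\alpha$. So $\ker\alpha$ is an abelian subalgebra of codimension $1$, and it is an ideal because $\g$ is nilpotent.

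Otherwise there are two distinct planes $\langle\alpha,\beta\rangle$ and $\langle\alpha,\gamma\rangle$, and a third plane $\Pi$ with $\alpha\notin\Pi$. Put $T=\langle\alpha,\beta,\gamma\rangle$. Any of our planes that does not contain $\alpha$ meets the first two in distinct lines, and so lies in $T$. In particular $\Pi\subseteq T$. Any of our planes that contains $\alpha$ is spanned by $\alpha$ and a vector of $\Pi$, and so lies in $T$ as well. Thus $\alpha\wedge T\subsetneq\Omega\subseteq\Lambda^2T$, which forces $\Omega=\Lambda^2T$.

The center $\zf$ of $\g$ is the common radical of the forms in $\Omega$, which is the annihilator of $T$. Hence $\dim\g/\zf=3=\dim[\g,\g]$. It follows that for any basis of $\g$ modulo $\zf$ the three brackets, which span $[\g,\g]$, are linearly independent. The three dimensional nilpotent algebra $\g/\zf$ is abelian or Heisenberg.

\textbf{Case 1.} If $\g/\zf$ is abelian, let $e_1,e_2,e_4$ be a basis modulo $\zf$. Then $e_3=[e_1,e_2]$, $e_5=[e_1,e_4]$ and $e_6=[e_2,e_4]$ are independent and central, so $e_1,\dots,e_6$ span a copy of $\h_6$.

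\textbf{Case 2.} If $\g/\zf$ is Heisenberg, choose a basis modulo $\zf$ of the form $e_1,e_2,e_3=[e_1,e_2]$. Then $e_4=[e_1,e_3]$ and $e_5=[e_2,e_3]$ are independent and central, so $e_1,\dots,e_5$ span a copy of $\h_5$.

In both cases a complement in $\zf$ to the span of the central $e_i$ is the required abelian direct factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Lie algebra $\g_0$ is nilpotent. Theorem \ref{even} gives (a)$\Leftrightarrow$(b), Proposition \ref{index} gives (b)$\Leftrightarrow$(c), and Proposition \ref{list} gives (c)$\Leftrightarrow$(d), since an abelian direct factor does not affect (c).
\end{proof}

\section{Examples}

The proof produces explicit modules. The five dimensional \textbf{Heisenberg Lie algebra} acts on $\CC(s_1,s_2)$ through the operators $\sigma_1$, $\sigma_2$, $s_1\sigma_1^{-1}$, $s_2\sigma_2^{-1}$ and $1$. The function $1/(s_1+\sqrt2\,s_2)$ generates a non-Artinian essential extension of the simple module $\CC[s_1,s_2]$. The formulas of Lemma \ref{onto} give such a module for every nilpotent Lie algebra that is missing from the list in Theorem \ref{main}.

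The same device recovers Musson's result \cite{Musson} for the \textbf{two dimensional non-abelian Lie algebra}. It acts on $\CC(s)$ through multiplication by $s$ and the shift $\sigma$, with $[\sigma,s]=\sigma$. As in Theorem \ref{weyl}, $\CC[s]$ is a simple essential submodule. The submodule $N_k$ generated by $1/(s+k)=\sigma^k(1/s)$ consists of functions whose poles lie in $\{-k,-k-1,\dots\}$. Hence $N_0\supsetneq N_1\supsetneq\cdots$, and the cyclic module $N_0$ is not Artinian.

\end{document}
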